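\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\LL}{\mathscr L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Ba}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\Dm}{D_{m_0}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

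\begin{document}
\title[The sharp range of the Harnack inequality]{The sharp range of the Harnack inequality for degenerate Kolmogorov equations with drifts of non-negative divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kolmogorov equations in $\R^{N+1}$, of homogeneous dimension $Q+2$, with measurable diffusion coefficients and a drift $b\in L^q$ such that $\dv b\ge0$. We prove the Harnack inequality for $q>(5Q-N+6)/6$. If there are at least two diffusive variables, it fails for every other $q$, the endpoint included. The threshold is $3d+1$ for the kinetic Fokker--Planck equation and $1+2N/3$ for parabolic equations. It lies strictly between the threshold for local boundedness and the scaling exponent $Q+2$. We also find the optimal weak Harnack inequality under this sign condition, which is logarithmic for $q<Q+2$, and the exact range of the H\"older estimate.
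\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper determines how much integrability of the lower order terms is needed in the De Giorgi--Nash--Moser theory of the equation
\begin{equation}\label{eq}
\LL u:=\dv(ADu)+Yu+\langle b,Du\rangle+cu=f,\qquad Y:=\langle Bx,D\rangle-\partial_t .
\end{equation}
Here $z=(x,t)\in\R^{N+1}$, $N\ge2$ and $1\le m_0\le N$. We write $D$ for the gradient in $x$, $\Dm$ for its first $m_0$ components, and $\nabla$ for the gradient in $(x,t)$. We identify $\R^{m_0}$ with $\R^{m_0}\times\{0\}\subset\R^N$, and the drift $b$ takes values in this subspace. The structural assumptions are those of Anceschi and Rebucci \cite{AR}.

\begin{itemize}
\item[\textbf{(H1)}] $A=A(z)$ vanishes outside its upper left $m_0\times m_0$ block $A_0$. This block is measurable and symmetric, and $\lambda\I\le A_0\le\Lambda\I$ with $\lambda>0$.
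\item[\textbf{(H2)}] There is a splitting $x=(x^{(0)},\dots,x^{(\kappa)})$, $x^{(j)}\in\R^{m_j}$, for which $Bx=(0,B_1x^{(0)},\dots,B_\kappa x^{(\kappa-1)})$, where $B_j$ is a constant matrix of rank $m_j$.
\end{itemize}
Assumption \textbf{(H2)} is the canonical form of a hypoelliptic and homogeneous principal part \cite{LP}. Put $J=\sum_jjm_j$ and $Q=N+2J$, so that $Q+2$ is the homogeneous dimension. The relevant exponents are
\begin{equation}\label{exps}
q_0=1+\frac{N+3J}{2},\qquad q_*=1+\frac{2N+5J}{3}=\frac{5Q-N+6}{6},\qquad Q_q=\frac{q(N+J+2)}{q-J}-2 .
\end{equation}
They satisfy $q_0<q_*<Q+2$. The number $Q_q$ plays the role of a dimension. It is non-increasing in $q$ and equals $Q$ at $q=Q+2$. On the lower order terms we assume the following.

\begin{itemize}
\item[\textbf{(H3)}] $b\in L^q$, $c,f\in L^\sigma$ and $\dv b\ge0$ in the sense of distributions, where
\[
q_0<q\le Q+2,\qquad \frac{Q_q+2}{2}<\sigma\le q .
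\]
\end{itemize}
The upper bounds on $q$ and $\sigma$ are no restriction on a bounded domain. The inequality $q>q_0$ is equivalent to $q>(Q_q+2)/2$, so $\sigma=q$ is always allowed. The assumption in \cite{AR} is $\dv b\ge 0$ and $\sigma=q>\frac34(Q+2)=q_0+\frac14(N+2)$.

\subsection{Main results}
For $r>0$ let $\Q_r=\{|x^{(j)}|<r^{2j+1}\text{ for all }j,\ -r^2<t<0\}$. The equation is posed in $\Q_1$, and $\|\cdot\|_p$ is the norm of $L^p(\Q_1)$. Suprema and infima are essential ones. For measurable $S\subset\Q_1$ we set
\[
\|u\|_{\V(S)}^2=\sup_t\int \one_S\,u^2\,dx+\int_S|\Dm u|^2 ,
\]
and $\V$ is the space of functions with $\|u\|_{\V(\Q_1)}<\infty$. Locally it contains the space $\mathcal W$ used in \cite{AR}.

\begin{definition}
A function $u\in\V$ is a weak solution, sub-solution or super-solution to \eqref{eq} if, respectively, $\LL u=f$, $\LL u\ge f$ or $\LL u\le f$ in the sense of distributions in $\Q_1$.
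\end{definition}

With a small radius $\omega=\omega(B)$, fixed in Section \ref{sec-log}, and $z_-=(0,-\frac34)$, we put
\[
\Q_+=\Q_\omega,\qquad \Q_-=z_-+\Q_\omega,\qquad
\Q_*=\{|x^{(j)}|<\omega^{2j+1}\text{ for all }j,\ -1<t<-\tfrac12\}.
\]
Unless otherwise stated, constants depend only on $B,\lambda,\Lambda,q,\sigma$ and on upper bounds for $\|b\|_q$ and $\|c\|_\sigma$.

\begin{theorem}[Weak Harnack inequality]\label{thm-weak}
Assume \textbf{(H1)}--\textbf{(H3)}. Let $u\ge0$ be a weak super-solution, and let $k>\inf_{\Q_+}u+\|f\|_\sigma$.
\begin{itemize}
\item[(i)] If $q<Q+2$, then for every $G>0$
\begin{equation}\label{logweak}
|\{u>ke^G\}\cap\Q_*|\le CG^{-\gamma},\qquad \gamma=\frac{q(N+J+1)}{Q+2-q}.
\end{equation}
\item[(ii)] If $q=Q+2$, there are constants $p,C>0$ such that
\begin{equation}\label{Lpweak}
\|u\|_{L^p(\Q_*)}\le Ck .
\end{equation}
\item[(iii)] If $\dv b=0$, then \eqref{Lpweak} holds for every $0<p<1+2/Q_q$, with $C$ depending also on $p$.
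\end{itemize}
\end{theorem}

The next theorem is the central one. It holds in a range where \eqref{Lpweak} is false for every $p>0$, so the usual derivation from a weak Harnack inequality is not available.

\begin{theorem}[Harnack inequality]\label{thm-harnack}
Assume \textbf{(H1)}--\textbf{(H3)} and $q>q_*$. Then every weak solution $u\ge0$ satisfies
\begin{equation}\label{harnack}
\sup_{\Q_-}u\le C\Big(\inf_{\Q_+}u+\|f\|_\sigma\Big).
\end{equation}
If $\dv b=0$, this holds for all $q>q_0$.
\end{theorem}

\begin{theorem}[H\"older regularity]\label{thm-holder}
Assume \textbf{(H1)}--\textbf{(H3)} with $q=Q+2$. There are constants $\alpha\in(0,1)$ and $C$ such that every weak solution satisfies $[u]_{C^\alpha(\Q_{1/2})}\le C(\|u\|_2+\|f\|_\sigma)$.
\end{theorem}

Up to changing $\alpha$, the seminorm may be either the Euclidean or the intrinsic one. We say that an estimate \emph{fails} if no constant works along some sequence of Lipschitz solutions with $A_0=\I$, $c=0$ and $\|b\|_q$ uniformly bounded. For \eqref{logweak} and \eqref{Lpweak} we allow super-solutions. Failure for one value of $q$ implies failure for all smaller values.

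\begin{theorem}[Optimality]\label{thm-sharp}
Let $B$ be any matrix as in \textbf{(H2)} with $m_0\ge2$.
\begin{itemize}
\item[(a)] For $q=q_*$ and $\dv b\ge0$, the Harnack inequality \eqref{harnack} fails.
\item[(b)] For $q_0<q<Q+2$ and $\dv b\ge0$, \eqref{logweak} fails with any exponent larger than $\gamma$, and \eqref{Lpweak} fails for every $p>0$.
\item[(c)] For $q=q_0$ and $\dv b=0$, the local $L^1$--$L^\infty$ estimate fails. So do \eqref{harnack}, and \eqref{logweak}--\eqref{Lpweak} with any positive exponents.
\item[(d)] For $q_0<q\le Q+2$ and $\dv b=0$, \eqref{harnack} fails for $\sigma=(Q_q+2)/2$, and \eqref{Lpweak} fails for $p=1+2/Q_q$.
\item[(e)] For $q<Q+2$, $\dv b=0$ and $f=0$, solutions with $|u|\le1$ have no modulus of continuity in $\Q_{1/2}$ controlled by $\|b\|_q$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{thm-bound} below, this gives the following necessary and sufficient conditions when $b,c,f\in L^q$ and $m_0\ge2$.
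\begin{center}
\begin{tabular}{l|c|c}
 & $\dv b\ge0$ & $\dv b=0$\\ \hline
local boundedness & $q>q_0$ & $q>q_0$\\
Harnack inequality & $q>q_*$ & $q>q_0$\\
weak Harnack inequality in some $L^p$ & $q\ge Q+2$ & $q>q_0$\\
H\"older estimate & $q\ge Q+2$ & $q\ge Q+2$
\end{tabular}
\end{center}
For the kinetic Fokker--Planck equation, where $N=2d$ and $J=d$, the three thresholds are $\frac52d+1$, $3d+1$ and $4d+2$.

\begin{remark}
On a cylinder of radius $r$ the constants depend on $r^{1-(Q+2)/q}\|b\|_{L^q}$, so for $q<Q+2$ the estimates are not scale invariant. If $m_0=1$, the sign condition makes $b$ monotone in $x_1$. Theorems \ref{thm-weak}--\ref{thm-holder} cover this case, but we do not determine its optimal exponents.
\end{remark}

\subsection{Comparison with existing results and organization of the paper}
For bounded or subcritical lower order terms, H\"older estimates and Harnack inequalities were obtained in \cite{WZ,GIMV,GI,DH,ADGLMR}. Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} found the optimal weak Harnack exponent in the absence of a drift. For supercritical drifts with $\dv b\ge0$, local boundedness is proved in \cite{APR,AR} for $q>\frac34(Q+2)$. Chen and Ren \cite{CR} prove local boundedness for the kinetic equation with $A_0=\I$ and $\dv b=0$, in mixed norms. With equal exponents their condition on $b$ is $(q-1)^2>d(3q-2)$, which forces $q>3d+1$.

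In \cite{AR} (we refer to the arXiv text) the weak Harnack, Harnack and H\"older estimates are stated for $q>\frac34(Q+2)$. Since $q_*-\frac34(Q+2)=\frac1{12}(Q-2N-6)$, Theorem \ref{thm-harnack} enlarges this range when $Q<2N+6$, in particular whenever $\kappa\le1$. For divergence-free drifts, Theorems \ref{thm-weak} and \ref{thm-harnack} enlarge it for every $B$. On the other hand, Theorem \ref{thm-sharp}, whose examples do not rely on the shape of the cylinders, shows that the statements of \cite{AR} need a correction for $m_0\ge2$. The weak Harnack and H\"older estimates do not hold for $q<Q+2$, even with constants depending on $\|b\|_q$. If $Q>2N+6$, the Harnack inequality fails for $\frac34(Q+2)<q\le q_*$. We use no result of \cite{AR}.

In the parabolic case, critical drifts with signed divergence were treated by Nazarov and Ural'tseva \cite{NU}. For $\dv b=0$, the Harnack inequality for $q>(N+2)/2$ and the sharpness of this range are due to Ignatova, Kukavica and Ryzhik \cite{IKR} and to Albritton and Dong \cite{AD}. Loss of continuity is due to Silvestre, Vicol and Zlato\v s \cite{SVZ}. The exponents $q_*$ and $\gamma$ appear to be new even in this case. A remark following Theorem 1.2 in the arXiv text of \cite{AD} states, without proof, that the divergence-free range persists under the sign condition. For the Harnack inequality, Theorem \ref{thm-sharp}(a) shows that it does not.

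Here is the heuristic origin of $q_*$. A drift of size $M$ can confine a particle to a box with sides $\rho(\rho/M)^j$ and carry this box across the domain in time $1/M$. The particle stays inside with probability about $\exp(-1/(M\rho^2))$. Sources of $b$ placed around the box let other particles enter only with probability about $\exp(-M\rho)$. The Harnack inequality breaks down when the second number is much smaller than the first. The borderline is $M\sim\rho^{-3/2}$, and such a drift is bounded in $L^q$ exactly for $q\le q_*$.

The proof of Theorem \ref{thm-harnack} follows the same balance. Near most spheres, the set $\{\log u>G\}$ is thin at a scale close to $G^{-2}$, and a sub-solution decays across such a set faster than $e^{-G}$.

Several tools are borrowed. Averaging along trajectories and the $L^1$ estimate for $\log u$ come from \cite{DMNZ}; here we need trajectories with a variable scaling. Proposition \ref{sobolev} is a local relative of the kinetic Gagliardo--Nirenberg inequality of \cite{DNZ}. Theorem \ref{thm-weak}(iii) follows the scheme of Moser \cite{M} and Bombieri--Giusti \cite{BG}. Selection of good radii is used, for instance, in \cite{BS,AD}. Bounding a sub-solution through the size of its level sets goes back at least to Domar \cite{Do}. The moving and colliding boxes in our examples are adapted from \cite{AD,SVZ}, to which we add the confinement and the sources.

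Section \ref{sec-pre} contains the averaging lemma, Section \ref{sec-bound} the local boundedness, and Section \ref{sec-log} the estimates for $\log u$. Theorems \ref{thm-weak}--\ref{thm-holder} are proved in Section \ref{sec-main}, and Theorem \ref{thm-sharp} in Appendix \ref{app}.

\section{Preliminaries}\label{sec-pre}
Let $E(s)=e^{-sB}$ and $(x,t)\circ(\xi,s)=(\xi+E(s)x,t+s)$. Left and right translations in this group preserve Lebesgue measure. Left translations commute with $Y$ and $\Dm$, and hence so does the mollification $w_\e(z)=\int\varphi_\e(\zeta)w(\zeta\circ z)\,d\zeta$, where $\varphi_\e\ge0$ is a standard mollifier. We set
\[
\Pi_s=\diag(\I_{m_0},s\I_{m_1},\dots,s^\kappa\I_{m_\kappa}),\qquad P=\Pi_0 .
\]
For $s>0$ we have $\det\Pi_s=s^J$ and $\Pi_sB\Pi_s^{-1}=sB$. The dilations are $\delta_r(x,t)=(r\Pi_{r^2}x,r^2t)$. By \textbf{(H2)}, the ranges of $P,BP,\dots,B^\kappa P$ span $\R^N$; this is Kalman's condition.

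For $S\subset\Q_1$ let $S_\delta=\{z\in\Q_1:\dist(z,S)<\delta\}$, with the Euclidean distance. Let $\partial^-\Q_1$ be the union of the lateral boundary and the bottom of $\Q_1$, and $\partial^+\Q_1$ the union of the lateral boundary and the top. We write $d^\pm(S)=\dist(S,\partial^\pm\Q_1)$.

For $J<q\le Q+2$, the number $\beta=(q+N+2)/(q-J)$ satisfies
\begin{equation}\label{beta}
\beta\ge2,\qquad N+2+\beta J=(\beta-1)q=Q_q+2,
\end{equation}
and $\beta>2$ if $q<Q+2$. Under \textbf{(H3)} we have $q>J+1$ and $\sigma>(Q+2)/2\ge\max\{2,q/2\}$.

Let $\LL_0=\LL-c$.

\begin{lemma}\label{chain}
Let $u\in\V$, $h\in L^1$ and $\LL_0u\ge h$. Let $\Phi$ be non-decreasing and $C^2$, with $\Phi'$ and $\Phi''$ bounded, on a closed interval containing the range of $u$. Then
\[
\LL_0\Phi(u)\ge\Phi'(u)h+\Phi''(u)\langle ADu,Du\rangle .
\]
The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
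Put $F=ADu\in L^2$ and $h'=h-\langle b,Du\rangle\in L^1$. Then $\dv F_\e+Yu_\e\ge h'_\e$ pointwise, and so
\[
\dv(\Phi'(u_\e)F_\e)+Y\Phi(u_\e)\ge\Phi'(u_\e)h'_\e+\Phi''(u_\e)\langle F_\e,\Dm u_\e\rangle .
\]
The functions $u_\e,\Dm u_\e,F_\e$ converge in $L^2_{\rm loc}$, and $h'_\e$ converges in $L^1_{\rm loc}$. We pass to the limit along a subsequence on which $u_\e\to u$ a.e. The reversed case is identical.
\end{proof}

By approximation, $\LL_0u\ge h$ also gives $\LL_0\Phi(u)\ge\Phi'(u)h$ for every non-decreasing convex Lipschitz $\Phi$, with $\Phi'$ the left derivative. For $0\le V\in L^\sigma$ define
\[
\Sc^-(V)=\{0\le w\in\V:\LL_0w\ge-Vw\},\qquad \Sc^+(V)=\{0\le w\in\V:\LL_0w\le Vw\}.
\]
Let $k>0$ and $V=|c|+|f|/k$. Then $u_++k\in\Sc^-(V)$ for every sub-solution $u$, and $u+k\in\Sc^+(V)$ for every non-negative super-solution $u$. Every $w\in\Sc^\pm(V)$ satisfies
\begin{equation}\label{first}
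\pm Yw\le\dv(\mp ADw)+h,\qquad h=|b||\Dm w|+Vw .
\end{equation}

We now introduce the averages. Fix a radial function $0\le\chi\in C_c^\infty(\{\eta\in\R^N:|\eta|<1\})$ with $\chi(0)>0$ and $\int\chi^2=1$. A \emph{profile} is a positive, continuous, piecewise $C^1$ function $\varrho$ on an interval $(0,s_*]\subset(0,1]$ such that $1/\varrho$ is integrable and $\theta\le s\varrho'/\varrho\le1$ for some $\theta>0$. Given a profile and a sign $\pm$, put
\[
\mathsf C(s)=\int_0^sE(\pm(s-s'))\,P\,E(\pm(s-s'))^T(\varrho^2)'(s')\,ds'=:\varrho(s)^2\,\Pi_s\widetilde{\mathsf C}(s)\Pi_s .
\]
The substitution $s'=as$ shows that $\widetilde{\mathsf C}(s)$ is the integral of $E(\pm(1-a))PE(\pm(1-a))^T$ against a probability density on $(0,1)$. Since $\varrho(as)\ge a\varrho(s)$, this density is at least $2\theta a$. Kalman's condition therefore gives $C^{-1}\theta\,\I\le\widetilde{\mathsf C}\le C\,\I$ with $C=C(B)$. We set $\Sigma=\varrho\,\Pi_s\widetilde{\mathsf C}^{1/2}$, $\pi_{s,\eta}z=z\circ(\Sigma(s)\eta,\pm s)$, and
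\[
T^\pm_sw(z)=\int w(\pi_{s,\eta}z)\chi(\eta)^2d\eta=\int w(z\circ(\xi,\pm s))K_s(\xi)\,d\xi,\qquad T_0^\pm w=w,
\]
where $K_s(\xi)=\chi(\Sigma^{-1}\xi)^2/\det\Sigma$. There are $C_0=C_0(B)\ge1$ and $C=C(B,\theta)$ such that
\begin{gather}
C^{-1}\one_{\{|\Pi_s^{-1}\xi|\le\varrho/C\}}\le\varrho^Ns^JK_s(\xi)\le C\,\one_{\{|\Pi_s^{-1}\xi|\le C_0\varrho\}},\label{kernel}\\
|\Sigma(s)\eta|\le C_0\varrho(s),\qquad |\pi_{s,\eta}z-z|<C_0\max\{\varrho(s),s\}\qquad(z\in\Q_1,\ |\eta|\le1).\label{move}
\end{gather}
Each map $\pi_{s,\eta}$ preserves measure. We use this, with Minkowski's inequality, whenever we estimate averages in $L^p$.

\begin{lemma}\label{average}
Let $w,\Dm w,F,h\in L^1(\Q_1)$, with $F$ valued in $\R^{m_0}$, and suppose that $\pm Yw\le\dv F+h$. Let $0\le s_0<s_1\le s_*$. Then, with $C=C(B,\theta)$,
\[
T^\pm_{s_0}w(z)\le T^\pm_{s_1}w(z)+\int_{s_0}^{s_1}\!\!\int\Big[C\chi(\eta)\Big(\frac{\varrho}{s}|\Dm w|+\frac{|F|}{\varrho}\Big)+\chi(\eta)^2h\Big](\pi_{s,\eta}z)\,d\eta\,ds
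\]
for a.e.\ $z$ such that $\pi_{s,\eta}z\in\Q_1$ for all $0\le s\le s_1$ and $|\eta|\le1$.
\end{lemma}
\begin{proof}
By mollification we may assume that all functions are smooth. We have $\mathsf C'=2\varrho\varrho'P\mp(B\mathsf C+\mathsf CB^T)$. Hence the matrix $\mathsf M=\mp B+\varrho\varrho'P\mathsf C^{-1}$ satisfies $\mathsf M\mathsf C+\mathsf C\mathsf M^T=\mathsf C'$. It follows that the flow of $\dot\xi=\mathsf M\xi$ preserves $\langle\mathsf C^{-1}\xi,\xi\rangle=|\Sigma^{-1}\xi|^2$, and that $\tr\mathsf M=(\log\det\Sigma)'$. As $\chi$ is radial, $\partial_sK_s+\dv(K_s\mathsf M\xi)=0$.

The function $W(\xi,s)=w(z\circ(\xi,\pm s))$ satisfies $\partial_sW\mp\langle B\xi,DW\rangle=\mp Yw$. With $U=\varrho\varrho'P\mathsf C^{-1}\xi$ we obtain
\[
\frac d{ds}T_s^\pm w=\int\big(\mp Yw+\langle U,\Dm w\rangle\big)K_s\,d\xi\ge\int\big(\langle F,\Dm K_s\rangle-hK_s-|U||\Dm w|K_s\big)d\xi .
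\]
Now $P\Sigma^{-T}=\varrho^{-1}P\widetilde{\mathsf C}^{-1/2}$. So at $\xi=\Sigma\eta$ with $|\eta|\le1$ we have $|U|\le C\varrho/s$ and $|\Dm K_s|\le C\chi(\eta)/(\varrho\det\Sigma)$. Integration in $s$ gives the claim.
\end{proof}

\begin{lemma}\label{iter}
Let $\phi:[r_0,2r_0]\to\R$ be non-decreasing, and let $0<\vartheta<1$ and $\e,G_0>0$. Suppose that $\phi(R+G^{-\e})\le G$ implies $\phi(R)\le\vartheta G$ whenever $G\ge G_0$ and $r_0\le R\le2r_0-G^{-\e}$. Then $\phi(r_0)\le C(r_0,\vartheta,\e,G_0)$.
\end{lemma}
\begin{proof}
Enlarge $G_0$ so that $G_j=\vartheta^{-j}G_0$ satisfies $\sum_{j\ge1}G_j^{-\e}\le r_0$. Put $R_j=r_0+\sum_{i=1}^jG_i^{-\e}$. The inequality $\phi(R_j)\le G_j$ holds for large $j$, and it passes from $j$ to $j-1$. So it holds for $j=0$.
\end{proof}

\section{Local boundedness for weak solutions}\label{sec-bound}
\begin{theorem}\label{thm-bound}
Assume \textbf{(H1)}--\textbf{(H3)}. Let $w\in\Sc^-(V)$, $S\subset\Q_1$ and $0<\delta<d^-(S)$. Then
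\[
\sup_Sw\le C\delta^{-\nu}\|w\|_{L^1(S_\delta)},
\]
where $\nu=\nu(B,q,\sigma)$ and $C$ depends also on $\|V\|_\sigma$. In particular, every weak sub-solution satisfies $\sup_Su\le C\delta^{-\nu}(\|u_+\|_{L^1(S_\delta)}+\|f\|_\sigma)$.
\end{theorem}

\subsection{Sobolev inequality}
For $0<\tau\le\rho^2\le1$, let $T^\pm_{\rho,\tau}$ be the operator $T^\pm_\tau$ of the profile $\varrho(s)=\rho\sqrt{s/\tau}$. Taking $\tau$ much smaller than $\rho^2$ reduces the effect of the drift. We write $1/\hat q=1/2+1/q$.

\begin{proposition}\label{sobolev}
Let $\max\{2,J\}<q\le Q+2$ and $2\le p<2+4/Q_q$. Let $w\in\Sc^\pm(V)$, with $h$ as in \eqref{first}. Suppose that $d^\pm(S)>C_0\rho$, and put $S'=S_{C_0\rho}$ and $\mm=\rho^{N+2}\tau^J$. Then $T^\pm_{\rho,\tau}w\le C\rho\,\mm^{-1/2}\|w\|_{\V(S')}$ on $S$, and
\[
\|(w-T^\pm_{\rho,\tau}w)_+\|_{L^p(S)}\le C\rho\,\mm^{\frac1p-\frac12}\,\E,\qquad
\E=\|w\|_{\V(S')}+\frac{\tau}{\rho\,\mm^{1/q}}\|h\|_{L^{\hat q}(S')},
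\]
with $C=C(B,\Lambda,q,p)$.
\end{proposition}
\begin{proof}
The first bound follows from \eqref{kernel} and the Cauchy--Schwarz inequality. For $i\ge0$ let $\rho_i=2^{-i}\rho$, $\tau_i=2^{-i\beta}\tau$ and $\mm_i=\rho_i^{N+2}\tau_i^J$. By \eqref{beta}, $\tau_i\le\rho_i^2$, $\mm_i=2^{-i(Q_q+2)}\mm$, and $\tau_i/(\rho_i\mm_i^{1/q})$ does not depend on $i$. On $S$ we have
\[
T^\pm_{\rho_i,\tau_i}w\le\ell_i:=C\rho_i\mm_i^{-1/2}\E=2^{iQ_q/2}\ell_0 .
\]
The corresponding profile satisfies $\int_0^{\tau_i}(\varrho/s+1/\varrho)\,ds\le4\rho_i$. So Lemma \ref{average} gives $w\le T^\pm_{\rho_i,\tau_i}w+w_i'+w_i''$ on $S$, where $w_i',w_i''\ge0$ and
\[
\|w_i'\|_{L^2(S)}\le C\rho_i\E\le C\ell_i\mm_i^{1/2},\qquad
\|w_i''\|_{L^{\hat q}(S)}\le\tau_i\|h\|_{L^{\hat q}(S')}\le C\ell_i\mm_i^{1/\hat q}.
\]
By Chebyshev's inequality, $|S\cap\{w>3\ell_i\}|\le C\mm_i$. Since $pQ_q/2<Q_q+2$,
\[
\int_{S\cap\{w>3\ell_0\}}w^p\le C\sum_i\ell_{i+1}^p\mm_i\le C\ell_0^p\mm .
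\]
On the rest of $S$ we have $(w-T^\pm_{\rho,\tau}w)_+\le\min\{3\ell_0,w_0'+w_0''\}$. The $p$-th power of this is at most $C\ell_0^{p-2}(w_0')^2+C\ell_0^{p-\hat q}(w_0'')^{\hat q}$, whose integral is again at most $C\ell_0^p\mm$.
\end{proof}

\subsection{Caccioppoli inequality}
This is the only place where the sign of $\dv b$ is used directly.

\begin{lemma}\label{cacc}
Let $0\le\psi\le1$ be Lipschitz, and assume one of the following.
\begin{itemize}
\item[$(-)$] $w\in\Sc^-(V)$, and $\psi$ vanishes near $\partial^-\Q_1$.
\item[$(+)$] $\dv b=0$, $w=v^a$ with $1\le v\in\Sc^+(V)$ and $0<a\le\bar a<\frac12$, and $\psi$ vanishes near $\partial^+\Q_1$.
\end{itemize}
Then, with $C$ depending only on $B,\lambda,\Lambda$ and, in case $(+)$, on $\bar a$,
\[
\|w\|^2_{\V(\{\psi=1\})}\le C\int\big(|\nabla\psi|^2+(1+|b|)|\nabla\psi|+V\psi^2\big)w^2 .
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite. In case $(-)$, choose $\Phi_n$ with $\Phi_n(0)=\Phi_n'(0)=0$ and with $\Phi_n''\ge0$ continuous, compactly supported and increasing to $2$. Apply Lemma \ref{chain} to $\Phi_n(w)$ and test with $\psi^2\zeta(t)$, where $\zeta$ is a smooth non-increasing approximation of $\one_{\{t<t_1\}}$. Since $b\in L^2$ and $\dv b\ge0$, we have $\int\langle b,D(\Phi_n(w)\psi^2\zeta)\rangle\le0$. Therefore
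\[
\int\langle b,D\Phi_n(w)\rangle\psi^2\zeta\le2\int|b||\nabla\psi|w^2 .
\]
In the limit we obtain, for a.e.\ $t_1$,
\[
\int_{\{t=t_1\}}\! w^2\psi^2dx+2\lambda\int_{\{t<t_1\}}\!|\Dm w|^2\psi^2\le C\int\Big(w\psi|\Dm w||\nabla\psi|+\big((1+|b|)|\nabla\psi|+V\psi^2\big)w^2\Big).
\]
We take the supremum in $t_1$ and use Young's inequality.

In case $(+)$, Lemma \ref{chain} gives $w\in\Sc^+(V)$ and $\LL_0(w^2)\le Vw^2-4(1-2\bar a)\langle ADw,Dw\rangle$. We test in the same way, with $\zeta$ approximating $\one_{\{t>t_1\}}$, and use $\dv b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-bound}}
Put $p_0=2\sigma/(\sigma-1)$. By \textbf{(H3)} we have $2q/(q-1)\le p_0<2+4/Q_q$. Fix $p_1\in(p_0,2+4/Q_q)$. Since $\sigma\ge q/2$, H\"older's inequality gives $\|Vw\|_{L^{\hat q}}\le C\|V\|_\sigma\|w\|_{L^{p_0}}$ on any subset of $\Q_1$. Use Lemma \ref{cacc} with a cut-off between $S_{\delta/2}$ and $S_\delta$, and then Proposition \ref{sobolev} with $\rho=\delta/(2C_0)$ and $\tau=\rho^2$. In either case $(\pm)$ of Lemma \ref{cacc} we get
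\begin{equation}\label{reverse}
\|w\|_{L^{p_1}(S)}\le C(1+\|V\|_\sigma)\,\delta^{-\nu_0}\|w\|_{L^{p_0}(S_\delta)},\qquad 0<\delta<d^\pm(S),
\end{equation}
with $\nu_0=\nu_0(B,q,p_1)$ and $C$ independent of $V$.

We next check that $w\in\Sc^-(V)$ belongs to $L^{p_0}$ away from $\partial^-\Q_1$. Suppose that it belongs to $L^p$ there, and that $a=\frac12-\frac1p\in[0,\frac1{2\sigma}]$. Proposition \ref{sobolev} applies with $q$ replaced by $\tilde q\in[\sigma,q]$, where $1/\tilde q=\max\{1/q,1/\sigma-a\}$, and its right-hand side is finite. Thus $a$ can be replaced by any number smaller than
\[
a'=\frac1{Q_{\tilde q}+2}=\frac{1-J/\tilde q}{N+J+2}.
\]
If $\tilde q=q$, then $a'>\frac1{2\sigma}$. Otherwise
\[
(N+J+2)(a'-a)=1-\frac J\sigma-(N+2)a\ge1-\frac{Q+2}{2\sigma}>0.
\]
Starting from $a=0$, we therefore reach $a=\frac1{2\sigma}$, that is $p=p_0$, in finitely many steps.

For $a\ge1$, let $\Phi_n(y)=y^a$ on $[0,n]$, continued by its tangent line. Then $y\Phi_n'\le a\Phi_n$, so $\Phi_n(w)\in\Sc^-(aV)$. By monotone convergence, \eqref{reverse} holds for $w^a$ with $aV$ in place of $V$. Moser's iteration, with $a=(p_1/p_0)^i$ and margins $2^{-i-1}\delta$, gives $\sup_Sw\le C\delta^{-\nu'}\|w\|_{L^{p_0}(S_\delta)}<\infty$. By Young's inequality,
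\[
\sup_{S_r}w\le\tfrac12\sup_{S_{r'}}w+C(r'-r)^{-\nu'p_0}\|w\|_{L^1(S_\delta)}\qquad(0<r<r'\le\delta).
\]
We iterate this along radii whose gaps form a geometric sequence with ratio close to $1$. This proves the theorem with $\nu=\nu'p_0$. \qed

\section{Logarithmic estimates}\label{sec-log}
Let $u$ and $k$ be as in Theorem \ref{thm-weak}. In this section and the next we write
\[
v=1+u/k,\qquad g=\log v\ge0,\qquad V=|c|+|f|/k,\qquad H=V+|b|^2/(2\lambda).
\]
Then $v\in\Sc^+(V)$, $\inf_{\Q_+}v\le2$ and $\|V\|_\sigma+\|H\|_{q/2}\le C$. By Lemma \ref{chain} and Young's inequality, $1/v\in\Sc^-(V)$ and
\begin{equation}\label{logeq}
Yg\le\dv(-ADg)+H-\tfrac\lambda2|\Dm g|^2 .
\end{equation}

\begin{proposition}\label{L1}
There is $r_1=r_1(B)\in(0,\frac14)$ such that, if $\omega$ is small in terms of $B$,
\[
\sup_{-1<t<-1/4}\int_{|x|<r_1}g(x,t)\,dx+\int_{\Q_1\cap\{|x|<r_1/2,\ t<-5/16\}}|\Dm g|^2\le C .
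\]
\end{proposition}
\begin{proof}
Take the sign $-$ and the profile $\varrho=\sqrt s/(4C_0)$ on $(0,1]$. By \eqref{kernel} there is $r_1$ such that $K_s\ge C^{-1}$ on $\{|\xi|<2r_1\}$ for $\frac18\le s\le1$. Choose $\omega$ so that $t>-\frac18$ and $|E(-s)x|<r_1$ whenever $(x,t)\in\Q_{2\omega}$ and $0\le s\le1$.

By \eqref{logeq}, Lemma \ref{average} applies to $w=-g$ with the sign $-$. Take $s_0=0$ and $s_1=t-t'$. For a.e.\ $z=(x,t)\in\Q_{2\omega}$ and a.e.\ $t'\in(-1,-\frac14)$ we get
\begin{equation}\label{back}
C^{-1}\int_{|x'|<r_1}g(x',t')\,dx'\le T^-_{t-t'}g(z)\le g(z)+\mathcal R(z),
\end{equation}
where, with $\Dm g$ and $H$ extended by zero,
\[
\mathcal R(z)=\int_0^1\!\!\int_{|\eta|<1}\Big[\big(Cs^{-1/2}\chi|\Dm g|-\tfrac\lambda2\chi^2|\Dm g|^2\big)_++\chi^2H\Big](\pi_{s,\eta}z)\,d\eta\,ds .
\]
For every $a\ge0$ we have $\int_0^\infty(Cs^{-1/2}a-\frac\lambda2a^2)_+ds\le2C^2/\lambda$. Integrate $\mathcal R$ in $z$, take $\pi_{s,\eta}z$ as the new variable, and then integrate in $s$. This gives $\|\mathcal R\|_1\le C$.

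Theorem \ref{thm-bound} gives $\frac12\le\sup_{\Q_+}1/v\le C\|1/v\|_{L^1(\Q_{2\omega})}$. Since $1/v\le1$, it follows that $g\le C$ on a subset of $\Q_{2\omega}$ of measure at least $C^{-1}$. Integrating \eqref{back} over this subset proves the first bound.

For the second, test \eqref{logeq} with $\psi(x)^2\zeta(t)$. Here $\psi$ is a cut-off between the balls of radii $r_1/2$ and $r_1$, and $\zeta\in C_c^\infty(-1,-\frac14)$ satisfies $0\le\zeta\le1$ and $\int|\zeta'|\le2$. Young's inequality and the first bound give $\int|\Dm g|^2\psi^2\zeta\le C$.
\end{proof}

Put $\e_0=r_1/(8C_0)$. Fix $r_0=r_0(B)\le\frac1{64}$ such that $|E(s)x|<r_1/4$ for $|x|<4r_0$ and $0\le s\le1$. Let
\[
\Cy_R=\{|x|<R\}\times(-1,-\tfrac12+R),\qquad \Ba_R=\{|z-z_-|<R\}.
\]
We decrease $\omega$ so that $\Q_*\subset\Cy_{r_0}$ and $\Q_-\subset\Ba_{r_0/2}$. By Proposition \ref{L1},
\begin{equation}\label{weakL1}
|\{g>G\}\cap\Cy_{4r_0}|\le C/G\qquad(G>0).
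\end{equation}

\begin{lemma}\label{forward}
Let $\varrho$ be a profile on $(0,\frac18]$ with $\e_0\sqrt s\le\varrho\le\e_0$, and let $0<s_0<\frac18$. For a.e.\ $z\in\Cy_{4r_0}$,
\begin{equation}\label{fw1}
T^+_{s_0}g(z)\le C\log\frac1{s_0}+\int_{s_0}^{1/8}\Big(C\frac{\varrho^2}{s^2}+T_s^+H(z)\Big)ds .
\end{equation}
If $\varrho=\e_0s^\theta$ on $I=[s_1,2s_1]\cap(0,\frac18]$, then
\begin{equation}\label{fw2}
\int_IT_s^+H(z)\,ds\le Cs_1^{1-\frac2q(\theta N+J+1)}\Big(\int_{\Q_1\cap\{|\zeta-z|<2C_0s_1^\theta\}}H^{q/2}d\zeta\Big)^{2/q}.
\end{equation}
The constants depend also on a lower bound for $s\varrho'/\varrho$.
\end{lemma}
\begin{proof}
All the points $\pi_{s,\eta}z$ lie in $\Q_1\cap\{|x|<r_1/2,\ t<-\frac5{16}\}$. Hence $T^+_{1/8}g\le C$, by \eqref{kernel} and Proposition \ref{L1}. Apply Lemma \ref{average} to \eqref{logeq} and use
\[
C\chi\Big(\frac\varrho s+\frac1\varrho\Big)|\Dm g|-\frac\lambda2\chi^2|\Dm g|^2\le C\Big(\frac{\varrho^2}{s^2}+\frac1s\Big).
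\]
This proves \eqref{fw1}. By \eqref{kernel} and \eqref{move}, the left-hand side of \eqref{fw2} is at most $Cs_1^{-\theta N-J}$ times the integral of $H$ over a subset of the indicated ball of measure at most $Cs_1^{\theta N+J+1}$. H\"older's inequality gives \eqref{fw2}.
\end{proof}

\section{Main results}\label{sec-main}
\subsection{Weak Harnack inequality}
\begin{proof}[Proof of Theorem \ref{thm-weak}]
We set
\begin{equation}\label{theta}
\theta=\frac{q-J-1}{q+N}\in\Big(0,\frac12\Big],\qquad\text{so that}\qquad \theta N+J+1=q(1-\theta).
\end{equation}
With this $\theta$, the right-hand side of \eqref{fw2} is at most $Cs_1^{2\theta-1}$.

(i) Here $\theta<\frac12$ and $\gamma=q(1-\theta)/(1-2\theta)$. It suffices to consider large $G$. Define $\tau$ and $M$ by $G=\tau^{2\theta-1}$ and $M=\tau^{\theta-1}$, so that $M^2\tau=G$. We use the profile
\[
\varrho(s)=\e_0\begin{cases}\sqrt s,&s\le M^{-2},\\ Ms,&M^{-2}\le s\le\tau,\\ s^\theta,&\tau\le s\le\frac18,\end{cases}
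\]
and $s_0=e^{-G}<M^{-2}$. Then $\int_{s_0}^{1/8}\varrho^2s^{-2}ds\le CG$. Summing \eqref{fw2} over dyadic intervals gives $\int_\tau^{1/8}T_s^+H\,ds\le CG$. Combining \eqref{fw1} with Lemma \ref{average} on $(0,s_0)$, we find a.e.\ on $\Cy_{r_0}$
\begin{equation}\label{split}
g\le CG+C\int_0^{s_0}\!\!\int s^{-1/2}\chi\,|\Dm g|\circ\pi_{s,\eta}\,d\eta\,ds+\int_0^\tau T_s^+H\,ds .
\end{equation}
By Proposition \ref{L1}, the second term has $L^2$ norm at most $C\sqrt{s_0}$. The third has $L^{q/2}$ norm at most $C\tau$. Hence, for a suitable constant $C'$,
\[
|\{g>C'G\}\cap\Cy_{r_0}|\le Ce^{-G}+C(\tau/G)^{q/2}=Ce^{-G}+CG^{-\gamma},
\]
which proves \eqref{logweak}.

(ii) Now $\theta=\frac12$. Take $\varrho=\e_0\sqrt s$ and $\tau=s_0=e^{-G}$. Each dyadic interval contributes at most $C$ to \eqref{fw1}, so \eqref{split} holds again. It gives $|\{g>C'G\}\cap\Cy_{r_0}|\le Ce^{-G}$, and \eqref{Lpweak} follows with $p=1/(2C')$.

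(iii) Choose $p_1>2p$ in \eqref{reverse}, and put $\varkappa=p_1/p_0$ and $a_i=p\varkappa^{-i}$. Apply \eqref{reverse}, in case $(+)$, to $w=v^{a_i/p_1}$ with margin $2^{i-n}\delta$, for $i=0,\dots,n-1$. Since $\sum_jj\varkappa^{-j}<\infty$, we get
\[
\|v\|_{L^p(\Cy_R)}\le(C\delta^{-\nu_1})^{1/a_n}\|v\|_{L^{a_n}(\Cy_{R+\delta})}\qquad(r_0\le R<R+\delta\le2r_0),
\]
with $C$ and $\nu_1$ independent of $n$. Let $\phi(R)=\log\|v\|_{L^p(\Cy_R)}$, which is finite because $p<2$. Suppose that $G$ is large, $\delta=G^{-1/(8\nu_1)}$ and $\phi(R+\delta)\le G$. Choose $n$ with $\log G\le a_nG<\varkappa\log G$; then $a_n\le p/2$. We split the integral at the level $g=G/2$. By H\"older's inequality and \eqref{weakL1},
\[
\int_{\Cy_{R+\delta}}v^{a_n}\le Ce^{a_nG/2}+e^{a_nG}(C/G)^{1/2}\le Ce^{a_nG}G^{-1/2}.
\]
Therefore $\phi(R)\le G+a_n^{-1}\log(CG^{-3/8})\le(1-\frac1{4\varkappa})G$. Lemma \ref{iter} gives $\|v\|_{L^p(\Cy_{r_0})}\le C$.
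\end{proof}

\subsection{Harnack inequality and local H\"older continuity}
\begin{proof}[Proof of Theorem \ref{thm-harnack}]
Now $v\in\Sc^+(V)\cap\Sc^-(V)$, and it suffices to show that $\sup_{\Ba_{r_0/2}}v\le C$. If $\dv b=0$, this follows from Theorem \ref{thm-bound} and the bound $\|v\|_{L^1(\Cy_{r_0})}\le C$ just proved.

Let $q>q_*$. Lowering $q$ slightly, and $\sigma$ with it if necessary, we may assume that $q<Q+2$. The function $\phi(R)=\sup_{\Ba_R}g$ is finite on $[r_0,2r_0]$ by Theorem \ref{thm-bound}. Put
\[
\e=\tfrac1{10}(1-q_*/q),\qquad n=\lceil2/\e\rceil,\qquad \alpha=\min\{\tfrac52,\beta\}>2,\qquad a=N+2+\alpha J .
\]
By \eqref{beta} and the identity $N+2+\frac52J=\frac12(1+3q_*)$,
\begin{equation}\label{three}
a\le Q_q+2,\qquad a\le\tfrac12(1+3q_*),\qquad a\le(\alpha-1)q+\tfrac12 .
\end{equation}
Given a large $G$, define three lengths $\rho\ll\delta\ll d$ by
\[
G=\rho^{-\frac12-2\e},\qquad \delta=\rho^{\frac12+4\e},\qquad d=\rho^\e .
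\]
As $d$ is a fixed negative power of $G$, Lemma \ref{iter} reduces the theorem to the implication
\begin{equation}\label{goal}
\phi(R+d)\le G\quad\Longrightarrow\quad\phi(R)\le\tfrac34G\qquad(r_0\le R\le2r_0-d).
\end{equation}
Below, $L$ is an odd integer depending only on $B,q,\sigma$, which is fixed in Step 4. Constants may depend on $L$, and $G$ is taken large after $L$ is fixed.

\smallskip
\emph{Step 1. Good radii.} Define a measure on $\R$ by
\[
\mu(I)=\int_{\{z\in\Q_1:\ |z-z_-|\in I\}}(1+|b|^q+V^\sigma).
\]
Its total mass is at most $C$. Let $\mathcal G$ be the set of those $r$ for which $\mu((r-l,r+l))\le C_1l/d$ for all $l>0$. By the Hardy--Littlewood maximal inequality, we can choose $C_1$ so that $|\R\setminus\mathcal G|\le d/(32L)$.

The interval $(R,R+d)$ contains at least $d/(4L\delta)$ disjoint open intervals of length $2L\delta$. At most $d/(16L\delta)$ of them meet $\R\setminus\mathcal G$ in measure greater than $\delta/2$. We call the others \emph{good intervals}; there are at least $d/(8L\delta)$ of them. Fix one, with centre $r_*$. For $1\le j\le L$ set
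\[
A_j=\big\{z:\big||z-z_-|-r_*\big|<j\delta\big\},\qquad \E_j=\|v\|_{\V(A_j)}+\|v\|_{L^{p_0}(A_j)} .
\]
Since the interval meets $\mathcal G$,
\begin{equation}\label{shell}
\int_{A_L}(1+|b|^q+V^\sigma)\le C\delta/d\le C\rho^{1/2}.
\end{equation}
Define $\tilde\sigma$ by $1/\tilde\sigma=1/q+1/(2\sigma)$, so that $1/\hat q=1/\tilde\sigma+1/p_0$. Then $\tilde\sigma\le\sigma\le q$, and \eqref{shell} gives $\|V\|_{L^{\tilde\sigma}(A_L)}\le C\rho^{1/(2q)}$. Hence $h=|b||\Dm v|+Vv$ satisfies
\begin{equation}\label{hshell}
\|h\|_{L^{\hat q}(A_j)}\le C\rho^{1/(2q)}\E_j .
\end{equation}

\smallskip
\emph{Step 2. The set $\{g>G/2\}$ is thin near the good radii.} Let $\rho\le l\le\delta/(nC_0)$. Put $\tau=(C_2l)^\alpha$, with $C_2\ge1$ chosen below, and $T=T^-_{l,\tau}$. Since $\alpha>2$, we have $\tau\le l^2$ for large $G$. We claim that
\begin{equation}\label{thin}
T\one_{\{g>G/2\}}(z)\le C\rho^\e\qquad\text{for a.e. }z\in A_L\text{ with }\dist(|z-z_-|,\mathcal G)\le2nC_0l .
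\end{equation}
Let $T_s^+$ be the forward averages with profile $\varrho=\e_0s^{1/\alpha}$, and let $z'=z\circ(0,-2\tau)\in\Cy_{4r_0}$. We have $z'\circ(\xi,\tau)=z\circ(\xi,-\tau)$ and $\varrho(\tau)=\e_0C_2l$. So \eqref{kernel} gives $Tg(z)\le CT^+_\tau g(z')$ if $C_2$ is a large constant.

We estimate $T^+_\tau g(z')$ by \eqref{fw1}. The logarithm is at most $Cl^{-1/2}$. Consider a dyadic interval $[s_1,2s_1]$ with $s_1\ge\tau$, and write $s_1=r^\alpha$, so that $l\le r\le1$. The term $\varrho^2/s^2$ contributes at most $Cr^{2-\alpha}$. For $\zeta$ in the ball of \eqref{fw2}, the radius $|\zeta-z_-|$ lies within $Cr$ of a fixed point of $\mathcal G$. Also $H^{q/2}\le C(1+|b|^q+V^\sigma)$. Hence the term with $H$ contributes at most
\[
Cr^{\alpha-\frac2q(N+\alpha J+\alpha)}(r/d)^{2/q}=Cd^{-2/q}\,r^{\alpha-\frac2q(a+\alpha-3)}\le Cd^{-1}r^{2-\alpha}.
\]
Here we used $a+\alpha-3\le(\alpha-1)q$, which follows from \eqref{three} and $\alpha\le\frac52$. Since $r^{2-\alpha}\le r^{-1/2}$, the sum over the dyadic intervals gives
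\[
Tg(z)\le Cd^{-1}l^{-1/2}\le C\rho^{-\frac12-\e}=C\rho^\e G .
\]
As $g\ge0$, this proves \eqref{thin}.

\smallskip
\emph{Step 3. A Poincar\'e inequality.} Let $l$ be as in Step 2 and $j+2\le L$. Let $S\subset A_{j+1}$ be such that $\dist(|z-z_-|,\mathcal G)\le nC_0l$ for all $z\in S$. We claim that, for $2\le p\le p_0$,
\begin{equation}\label{poin}
\|v\|_{L^p(S)}\le Cl^{1-a(\frac12-\frac1p)}\E_{j+2}+Ce^{G/2}.
\end{equation}
Put $S^0=S$ and $S^i=S_{iC_0l}\subset A_{j+2}$ for $1\le i\le n$. By \eqref{thin} and the Cauchy--Schwarz inequality, $Tv\le e^{G/2}+C\rho^{\e/2}(Tv^2)^{1/2}$ on $S^n$. Moreover $\|(Tv^2)^{1/2}\|_{L^p(S^i)}\le\|v\|_{L^p(S^{i+1})}$ for $i<n$.

In Proposition \ref{sobolev}, the volume $\mm=l^{N+2}\tau^J$ is a constant multiple of $l^a$. By \eqref{three},
\[
\frac{\tau}{l\,\mm^{1/q}}\le Cl^{-1/(2q)}\le C\rho^{-1/(2q)},
\]
and this factor is compensated by \eqref{hshell}. Thus, for $i<n$,
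\[
\|v\|_{L^p(S^i)}\le Cl^{1-a(\frac12-\frac1p)}\E_{j+2}+Ce^{G/2}+C\rho^{\e/2}\|v\|_{L^p(S^{i+1})}.
\]
After $n$ substitutions, the remainder is at most $C\rho^{n\e/2}\E_{j+2}\le Cl\,\E_{j+2}$. This proves \eqref{poin}.

\smallskip
\emph{Step 4. Decay across a good interval.} The set $A_{j+1}\setminus A_j$ corresponds to two intervals of radii, and each of them meets $\mathcal G$ in measure at least $\delta/2$. So there is a Lipschitz function $0\le\psi\le1$ of $|z-z_-|$, equal to $1$ on $A_j$ and to $0$ outside $A_{j+1}$, such that
\[
|\nabla\psi|\le2\delta^{-1}\one_S,\qquad S=\{z\in A_{j+1}:|z-z_-|\in\mathcal G\}.
\]
Lemma \ref{cacc}, H\"older's inequality and \eqref{shell} give
\[
\E_j\le C\delta^{-1}\|v\|_{L^2(S)}+C\delta^{-\frac12}\rho^{\frac1{4q}}\|v\|_{L^{2q/(q-1)}(S)}+C\|v\|_{L^{p_0}(A_{j+1})}.
\]
We apply \eqref{poin} with $l=\rho$ to the first two terms. To the third we apply it with $l=\delta/(nC_0)$, which is allowed because every radius in a good interval is within $\delta$ of $\mathcal G$. By \eqref{three}, the resulting coefficients of $\E_{j+2}$ are at most constant multiples of
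\[
\rho^{\frac12-4\e},\qquad \rho^{\frac34(1-\frac{q_*}{q})-2\e},\qquad \delta^{1-\frac{Q_q+2}{2\sigma}} .
\]
All three exponents are positive; the second is positive because $q>q_*$. So there is $\e_1>0$, independent of $L$, such that for large $G$
\[
\E_j\le\rho^{\e_1}\E_{j+2}+\rho^{-1}e^{G/2}\qquad(j+2\le L).
\]
Lemma \ref{cacc} also gives $\E_{L-1}\le C\rho^{-1}\sup_{A_L}v$, and Theorem \ref{thm-bound} gives $\sup_{A_1}v\le C\rho^{-\nu}\E_2$. Fix an odd $L$ with $\e_1(L-3)/2\ge\nu+2$. Then
\begin{equation}\label{decay}
\sup_{A_1}v\le C\rho\sup_{A_L}v+C\rho^{-\nu-1}e^{G/2}.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} Let $\ell=\max\{\sup_{A_1}v,\,e^{G/2}\}$. Define $\tilde v=\max\{v,\ell\}$ in $\Ba_{r_*}$ and $\tilde v=\ell$ elsewhere in $\Q_1$. Both $\max\{v,\ell\}$ and $\ell$ belong to $\Sc^-(V)$, and they agree on the open shell $A_1$. Hence $\tilde v\in\Sc^-(V)$. Theorem \ref{thm-bound}, with $S=\Ba_{2r_0}$ and margin $r_0$, and \eqref{weakL1} give
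\[
\sup\tilde v\le C\|\tilde v\|_1\le C\ell+CG^{-1}\sup\tilde v .
\]
For large $G$ it follows that $\sup_{\Ba_{r_*}}v\le C\ell$. With \eqref{decay} we obtain
\[
e^{\phi(r_*)}\le\tfrac12e^{\phi(r_*+L\delta)}+C\rho^{-\nu-1}e^{G/2}.
\]
This holds for each of at least $d/(8L\delta)=\rho^{-\e}G/(8L)$ disjoint intervals in $(R,R+d)$. Since $\phi$ is non-decreasing and $\phi(R+d)\le G$,
\[
e^{\phi(R)}\le2^{-\rho^{-\e}G/(8L)}e^G+C\rho^{-\nu-1}e^{G/2}\le e^{3G/4}
\]
for large $G$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holder}]
Put $\mathcal N=\|u\|_2+\|f\|_\sigma$. By Theorem \ref{thm-bound}, $|u|\le C\mathcal N$ in $\Q_{3/4}$. There $\LL_0u=f-cu$, and the right-hand side has $L^\sigma$ norm at most $C\mathcal N$.

Suppose that $z_0\circ\Q_r\subset\Q_{3/4}$. The function $\tilde u(z)=u(z_0\circ\delta_rz)$ solves an equation of the form \eqref{eq} in $\Q_1$, with $c=0$. Its drift has non-negative divergence and $L^{Q+2}$ norm at most $\|b\|_{Q+2}$. Its source has $L^\sigma$ norm at most $Cr^{2-(Q+2)/\sigma}\mathcal N$. Apply \eqref{harnack} to $\sup\tilde u-\tilde u$ and to $\tilde u-\inf\tilde u$, and add the results:
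\[
\osc_{z_0\circ\Q_{\omega r}}u\le(1-C^{-1})\osc_{z_0\circ\Q_r}u+Cr^{2-(Q+2)/\sigma}\mathcal N .
\]
Iteration gives $\osc_{z_0\circ\Q_r}u\le Cr^\alpha\mathcal N$ for $z_0\in\Q_{1/2}$ and small $r$, with a constant $\alpha>0$. This is the H\"older estimate.
\end{proof}

\appendix
\section{Counterexamples}\label{app}
We prove Theorem \ref{thm-sharp}. Throughout, $A_0=\I$, $c=0$ and $m_0\ge2$. The source is $f=0$ unless otherwise stated.

\subsection{Traps}
Fix $t_0$, put $s=t_0-t$, and let $W$ be a Brownian motion in $\R^{m_0}$. Let $b$ and $f$ vanish for $s\notin[0,T]$. Suppose that they are bounded and smooth, with bounded derivatives, on each piece of a finite partition of $[0,T]$. For $\varphi\in C_b^\infty(\R^N)$ set
\begin{equation}\label{sde}
dX=(BX+b)\,ds+\sqrt2\,dW,\qquad u(x,t_0-s)=\mathbb E\Big[\varphi(X_T)-\int_s^Tf\,ds'\ \Big|\ X_s=x\Big],
\end{equation}
where $b$ and $f$ are evaluated along the path. By Kolmogorov's backward equation, $u$ is a locally Lipschitz solution to $\LL u=f$ for $s\le T$. If $\varphi=0$ on $\{x_1\le1\}$, its extension by zero to $s>T$ is a Lipschitz solution in $\Q_1$. If $\dv b=0$, the stochastic flow preserves measure, and so
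\begin{equation}\label{mass}
\sup_t\int_{\R^N}|u(x,t)|\,dx\le\|\varphi\|_{L^1}+\|f\|_{L^1}.
\end{equation}

Write $y=(\xi,y')\in\R^{m_0}\times\R^{N-m_0}$. A smooth divergence-free field $U:\R^N\to\R^{m_0}$ has the form $U_i=\sum_j\partial_{\xi_j}\Psi_{ij}$, with the antisymmetric matrix
\[
\Psi_{ij}=\int_0^1\big(U_i(a\xi,y')\xi_j-U_j(a\xi,y')\xi_i\big)a^{m_0-2}da .
\]
Multiplying $\Psi$ by a cut-off function, we can localize $U$ to any neighbourhood of a compact set. The result is still divergence free and agrees with $U$ on that set.

Under Kalman's condition, the pole assignment theorem \cite{Wo} states that every real monic polynomial of degree $N$ is the characteristic polynomial of $B+\mathsf K$ for some real matrix $\mathsf K=P\mathsf K$. Choose $\mathsf K$ so that $\mathsf S=B+\mathsf K$ has simple, purely imaginary eigenvalues. Then $\tr\mathsf K=0$, and $e^{s\mathsf S}$ preserves a positive definite quadratic form $\Theta$.

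For $\mathsf e\in\{0,e_1\}$, let $U_{\mathsf e}:\R^N\to\R^{m_0}$ be smooth, compactly supported and divergence free, with $U_{\mathsf e}=\mathsf e+\mathsf Ky$ on $\{\Theta\le5\}$. Fix also a smooth function $\varphi_0$ with $\one_{\{\Theta\le1\}}\le\varphi_0\le\one_{\{\Theta\le2\}}$.

A \emph{trap} with parameters $(\rho,\tau,T)$ is the following drift, acting during a time interval of length $T$:
\[
b=MU_{\mathsf e}(y),\qquad M=\rho/\tau,\qquad x=\bar x(s)+\rho\Pi_\tau y,\qquad \bar x'=B\bar x+M\mathsf e .
\]
It satisfies
\begin{equation}\label{cost}
\int|b|^q\le CM^q\,T\rho^N\tau^J .
\end{equation}
While $\Theta(y)\le5$, the process obeys $dy=\tau^{-1}\mathsf Sy\,ds+\sqrt2\rho^{-1}dW$. If it starts with $\Theta(y)\le\frac14$, then
\begin{equation}\label{stay}
\mathbb P\big(\Theta(y)\le1\text{ during the whole interval}\big)\ge\max\big\{e^{-CT/\rho^2},\ 1-Ce^{-\rho^2/(CT)}\big\}.
\end{equation}
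Indeed, for the linear equation, $e^{-s\mathsf S/\tau}y_s-y_0$ is a Gaussian martingale with covariance rate at most $C\rho^{-2}\I$. Adding an independent Gaussian martingale turns it into a Brownian motion in $\R^N$ of rate $C\rho^{-2}$. By Anderson's inequality \cite{An}, adding an independent variable to a centred Gaussian one cannot increase the probability of a symmetric convex set. So \eqref{stay} follows from the classical bounds for Brownian motion in a ball.

A \emph{chain} consists of $n$ consecutive traps with a continuous centre $\bar x$, $\bar x(0)=0$, with $\tau_i$ increasing and $\rho_i=C_*^i\rho_0$. The constant $C_*$ is so large that the set $\{\Theta\le1\}$ at the end of one trap lies in the set $\{\Theta\le\frac14\}$ at the start of the next. We let $n\to\infty$ and choose $\rho_0=\rho_0(n)$ so small that $\rho_n,\tau_n\to0$.

\subsection{Proof of Theorem \ref{thm-sharp}}
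(a) We first construct the sources around the trap. Completing the square, write $\Theta(y)=\langle\mathsf H\tilde\xi,\tilde\xi\rangle+\Theta_1(y')$, where $\tilde\xi=\xi-\mathsf Ly'$ and $\mathsf H,\Theta_1$ are positive definite. Let $\zeta_0\ge0$ be smooth and positive exactly on $(1,6)$. Set
\[
U_*(y)=\tilde\xi\int_0^1\zeta_0\big(a^2\langle\mathsf H\tilde\xi,\tilde\xi\rangle+\Theta_1(y')\big)\,a^{m_0-1}da .
\]
This field is smooth, has bounded derivatives, vanishes on $\{\Theta\le1\}$, and satisfies $\dv U_*=\zeta_0(\Theta)\ge0$. It vanishes for large $|y'|$, and $|U_*|\le C(1+|\xi|)^{1-m_0}$. Hence $U_*\in L^q(\R^N)$ for $q>2$. Since $\Dm\Theta=2\mathsf H\tilde\xi$, there is $a_0>0$ such that
\[
\langle U_*,\Dm\Theta\rangle\ge a_0|\Dm\Theta|^2\qquad\text{on }\{2\le\Theta\le5\}.
\]

Take $(0,t_0)\in\Q_-$ and a single trap with $\mathsf e=e_1$, $\bar x(0)=0$, $M=L\rho^{-3/2}$ and $T=2/M$, where $L$ is a large constant. We replace its drift by $b=M(U_{e_1}+U_*)(y)$. Both \eqref{cost} and \eqref{stay} remain valid. As $\frac32(q_*-J-1)=N+J$, we have
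\[
\int|b|^{q_*}\le CM^{q_*-J-1}\rho^{N+J}=CL^{q_*-J-1}.
\]
Define $u$ by \eqref{sde}, with $\varphi=\varphi_0(y)$ at $s=T$. Since $\bar x_1(T)=2$, this gives a non-negative solution in $\Q_1$ for small $\rho$. By \eqref{stay},
\begin{equation}\label{inside}
u(0,t_0)\ge\exp(-CL^{-1}\rho^{-1/2}).
\end{equation}

Let $G=a_0M\rho=a_0L\rho^{-1/2}$. Fix $0\le\zeta\in C_c^\infty(2,5)$, non-decreasing on $(2,4)$ and equal to $1$ on $[\frac52,4]$. Put $\psi(r)=\int_r^\infty\zeta(r')e^{-G(r'-3)}dr'$. Then $\psi\ge\frac12$ on $[0,2]$, $\psi=0$ on $[5,\infty)$, $\psi'\le0$, and $\psi''+G\psi'=-\zeta'e^{-G(r-3)}\le Ce^{-G}$. Using $\langle\mathsf Sy,D\Theta\rangle=0$ and $\Delta_\xi\Theta\ge0$, we find for $0<s<T$
\[
\LL\psi(\Theta)=\tau^{-1}\psi'\langle U_*,\Dm\Theta\rangle+\rho^{-2}\big(\psi''|\Dm\Theta|^2+\psi'\Delta_\xi\Theta\big)\le C\rho^{-2}e^{-G}.
\]
Since $\varphi_0\le2\psi(\Theta)$, It\^o's formula gives $u(\cdot,t_0)\le CT\rho^{-2}e^{-G}$ outside the set $\{\Theta(y)<5\}$. This set has measure $C\rho^N\tau^J$. For $t>t_0$ the drift $b$ vanishes, and the Gaussian transition densities from $\Q_+$ to time $t_0$ are bounded. Hence
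\[
\sup_{\Q_+}u\le C\rho^N\tau^J\sup_{\Q_-}u+CT\rho^{-2}\exp(-a_0L\rho^{-1/2}).
\]
Fix $L$ large. By \eqref{inside}, $\sup_{\Q_+}u/\sup_{\Q_-}u\to0$ as $\rho\to0$.

\medskip
(b) Let $\theta<\frac12$ be as in \eqref{theta}. For small $\tau$ put $\rho=\tau^\theta$, $M=\rho/\tau$ and $G=M\rho/2$. Then $\rho^N\tau^{J+1}=M^{-q}=(2G)^{-\gamma}$. In the variables $x=\rho\Pi_\tau y$, $t=-\frac34-\tau s$, define
\[
b=M\,U(y)\one_{\{-1<s<2\}},\qquad U=\frac{\xi}{\max\{|\xi|,|\xi|^{m_0}\}}\one_{\{|y'|<2\}} .
\]
Then $\dv b\ge0$ and $\|b\|_q\le C$. For $-1<s<2$ we have $\tau\LL=\partial_s+\langle By+U,D_y\rangle+(2G)^{-1}\Delta_\xi$.

Let $\phi=a(s-|y'|^2)-|\xi|$, with a small $a=a(B)>0$. On the set $\{\phi>-a,\ s<2\}$ we have $s>-1$, $|y'|<2$ and $|\xi|<1$. On this set, therefore,
\[
\partial_s\phi+\langle By+U,D_y\phi\rangle\le Ca-1\le-\tfrac12,\qquad |D_\xi\phi|=1,\qquad\Delta_\xi\phi\le0,
\]
the last in the sense of distributions. Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,-a]$ and $\zeta=1$ on $[-a/2,\infty)$. Put $\psi(r)=\int_{-\infty}^r\zeta(r')e^{Gr'}dr'$. For $s<2$ and small $\tau$,
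\[
\tau\LL\psi(\phi)\le-\tfrac12\psi'+(2G)^{-1}\psi''=(2G)^{-1}\zeta'(\phi)e^{G\phi}\le Ce^{-aG/2}\le\tau .
\]
Let $\vartheta(s)$ be smooth and non-increasing, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. Then $u=2+t+\vartheta(s)\psi(\phi)$ is a positive Lipschitz super-solution, and $u\le2$ on $\Q_+$. On the set $\{\frac12<s<1,\ \phi>a/4\}\subset\Q_*$ we have $u\ge\frac a8e^{aG/8}$. This set has measure $C^{-1}G^{-\gamma}$. Letting $\tau\to0$, so that $G\to\infty$, proves (b).

\medskip
(c) Take a chain with $\mathsf e=e_1$, $\tau_i=\rho_i^3$ and $T_i=2\rho_i^2/n$. Its centre ends at $\bar x_1=2$. As $2q_0=N+3J+2$, \eqref{cost} gives $\|b\|_{q_0}\le C$. Let $\varphi=\varphi_0(y)$ at the end of the last trap. Then $0\le u\le1$. By \eqref{stay}, $u(0,t_0)\ge1-Cne^{-n/C}\to1$, while $\|u\|_1\to0$ by \eqref{mass}.

With $(0,t_0)\in\Q_-$, this contradicts the $L^1$--$L^\infty$ estimate and \eqref{harnack}. With $(0,t_0)\in\Q_+$, the solutions $1-u\ge0$ tend to $1$ in measure, while their infimum on $\Q_+$ tends to $0$. This contradicts \eqref{logweak} and \eqref{Lpweak}.

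\medskip
(d) Let $\sigma=(Q_q+2)/2$. Since $Q_q(q-J)=q(N+J)+2J>2J$, there is $\e\in(0,1)$ with $(1-\e)(\sigma-1)>J/(q-J)$. Take $(0,t_0)\in\Q_-$ and a chain with $\mathsf e=0$, $\tau_i=n^{1/(q-J)}\rho_i^\beta$ and $T_i=n^{-\e}\rho_i^2$. By \eqref{cost}, each trap contributes at most $Cn^{-1-\e}$ to $\int|b|^q$. Let $\varphi=0$, and let $f=-(nT_i)^{-1}\varphi_0(y)$ during the $i$-th trap. By \eqref{beta},
\[
\int|f|^\sigma\le C\sum_i(nT_i)^{-\sigma}T_i\rho_i^N\tau_i^J=Cn^{-(1-\e)(\sigma-1)+J/(q-J)}\to0 .
\]
Suppose that the process starts in the set $\{\Theta\le\frac14\}$ of the first trap. By \eqref{stay}, for large $n$ it stays in all the sets $\{\Theta\le1\}$ with probability at least $\frac12$. Hence $\mathbb E\int|f|\,ds\ge\frac12$. Thus $u\ge0$ and $u(0,t_0)\ge\frac12$, while $\inf_{\Q_+}u\to0$ by \eqref{mass}. So \eqref{harnack} fails.

Now carry out the same construction for the matrix $-B$. Give $X_0$ a smooth density supported in the set $\{\Theta\le\frac14\}$ of the first trap, and let $\tilde u(\cdot,t)$ be the density of $X_{t+1}$. By the forward equation, $\tilde u$ solves \eqref{eq} with matrix $B$, drift $-b$ and no source. It has unit mass, so $\inf_{\Q_+}\tilde u\le C$. In the variables $(x,t)=(x,s-1)$, the function $f$ is supported in $\overline{\Q_*}$ and $\int\tilde u|f|\ge\frac12$. Therefore $\|\tilde u\|_{L^p(\Q_*)}\to\infty$ for $p=\sigma/(\sigma-1)=1+2/Q_q$.

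\medskip
(e) We may assume that $q>q_0$. Fix $\theta'\in(\theta,\frac12)$, with $\theta$ as in \eqref{theta}, and take $t_0=0$ and $T=1$. For a large constant $R$ let
\[
\bar x(s)=R\theta'\int_0^se^{(s-s')B}e_1\,(s')^{\theta'-1}ds'=Rs^{\theta'}\Pi_sy_* .
\]
Here $y_*$ does not depend on $s$ or $R$, and its first coordinate is $1$. Let $U:\R^N\to\R^{m_0}$ be smooth, compactly supported and divergence free, with $U=\pm e_1$ on $\{|y\mp y_*|\le\frac12\}$. For $\e>0$ put
\[
b=R\theta's^{\theta'-1}\,U\big(R^{-1}s^{-\theta'}\Pi_s^{-1}x\big)\one_{\{\e<s<1\}} .
\]
Then $\int|b|^q\le C(R)\int_0^1s^{(\theta'-1)q+\theta'N+J}ds$. This is finite because $\theta'>\theta$, and it does not depend on $\e$.

Let $Z_s=\sqrt2\int_\e^se^{(s-s')B}dW_{s'}$. Integration by parts gives $|\Pi_s^{-1}Z_s|\le C[W]_{C^{\theta'}[0,1]}\,s^{\theta'}$. Fix $R$ so that $C[W]_{C^{\theta'}[0,1]}\le R/2$ with probability at least $\frac34$. On this event, $\pm\bar x+Z$ is the solution to \eqref{sde} that starts from $\pm\bar x(\e)$ at $s=\e$. Choose $|\varphi|\le1$ with $\varphi=\pm1$ on $\{\pm x_1\ge R/2\}$. Then $|u|\le1$ and $\pm u(\pm\bar x(\e),-\e)\ge\frac12$. Both points tend to the origin as $\e\to0$, which proves (e). \qed

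\end{document}
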